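\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mn}{M^{\gr}_E}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title{Atoms of the talented monoid of a Leavitt path algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S88, 16D25}
\keywords{Leavitt path algebra, talented monoid, atom, lattice of ideals}

\begin{abstract}
Hazrat and Li proved that the talented monoid of a row-finite graph determines Conditions (L) and (K), the graded and the non-graded ideals of the Leavitt path algebra, and the isomorphism classes of its minimal one-sided ideals. In this note we give a short proof of their theorem. Only the atoms of the monoid and of its quotients are needed, and these can be read off from the presentation, because every word representing an atom is a single letter. The proof uses no confluence lemma, covering graph, cancellation or analysis of general periodic elements. The correspondence of ideals it produces is a lattice isomorphism.
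\end{abstract}

\maketitle

\section{Introduction}

Since Leavitt path algebras were introduced in \cite{AA,AMP}, a recurring question has been how much of such an algebra is remembered by its projective modules. For a row-finite graph $E$ and a field $F$, the graded finitely generated projective modules over $L_F(E)$ are described by the \emph{talented monoid}
\begin{equation}\label{pres}
\Mn=\Big\langle\, v(i),\ v\in E^0,\ i\in\Z \ \Big|\ v(i)=\sum_{e\in s^{-1}(v)}r(e)(i+1),\ v \text{ not a sink}\,\Big\rangle,
\end{equation}
a commutative monoid on which $\Z$ acts by ${}^nv(i)=v(i+n)$ (see \cite{AHLS}).

Hazrat and Li \cite[Theorem~4.7]{HL} showed that a $\Z$-equivariant isomorphism of talented monoids preserves Conditions (L) and (K), and matches the graded ideals, the non-graded ideals and the classes of minimal one-sided ideals of the two algebras. They offered this as evidence for the graded classification conjecture of \cite{H}. A recent preprint of Bilich and Dor-On \cite{BD} gives counterexamples to that conjecture, including its graded Morita form, which would have explained the theorem.

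The proof in \cite{HL} studies an arbitrary solution of ${}^na=a$. It passes to the covering graph, applies the Confluence Lemma of \cite{AMP}, rules out sinks, and extracts a cycle from a permutation of generators. It also takes from \cite{AHLS} the cancellativity of $\Mn$ and the description of its order-ideals. Hazrat and Va\v s \cite{HV} later extended the main results of \cite{HL} to arbitrary graphs, using confluence and a structure theory of comparable elements.

The aim of this note is to prove the theorem without these tools. The word problem for an atom of $\Mn$ is trivial: a relation can only slide its one letter forwards or backwards along an edge (Lemma~\ref{atoms}). This yields the following dictionary, from which all five assertions follow (Theorem~\ref{main}).
\begin{center}
\begin{tabular}{rcl}
finite orbits of atoms of $\Mn/\langle H\rangle$ & $\longleftrightarrow$ & cycles without exits in $E/H$,\\[2pt]
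infinite orbits of atoms of $\Mn$ & $\longleftrightarrow$ & classes of minimal left ideals of $L_F(E)$.
\end{tabular}
\end{center}
Everything we need about the monoid is proved from \eqref{pres}. About the algebra we quote, as \cite{HL} does, the standard descriptions of its ideals in terms of the graph (Theorem~\ref{known}). These make no reference to a monoid.

The dictionary itself is due to Hazrat and Li. It appears, for minimal elements, in \cite[Lemma~4.6]{HL} and in their proof of parts (iv) and (v) of the theorem, where the first line is obtained by confluence and the second is left to the reader. Atoms are also used for higher-rank graphs in \cite[\S5]{HMPS}. Our contribution is the direct proof of the dictionary, and the observation that it makes the study of general periodic elements unnecessary. For completeness, \S\ref{periodic} gives a short proof of the results of \cite{HL} on periodic elements as well. That subsection is not used in the proof of the theorem.

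\section{Graphs and their monoids}

In this section we fix notation and describe the order-ideals and quotients of $\Mn$. Our general reference is \cite{AAS}.

\subsection{Graphs}

All graphs $E=(E^0,E^1,r,s)$ are row-finite, that is, each $s^{-1}(v)$ is finite. They may have sinks and may be of any cardinality. The \emph{tree} $T(v)$ is the set of ranges of paths starting at $v$, including $v$ itself. We identify a cycle with its cyclic permutations, and write $C(E)$ for the set of cycles without exits. Distinct members of $C(E)$ have no common vertex. \emph{Condition (L)} says that $C(E)=\emptyset$. \emph{Condition (K)} says that no vertex is the base of exactly one closed simple path.

Let $N$ be the set of vertices $v$ with \emph{no bifurcation}, meaning that every vertex of $T(v)$ emits at most one edge. If $v\in N$ is not a sink, let $\sigma v\in N$ be the range of the edge it emits. For $v\in N$, the tree $T(v)$ consists of those iterates $\sigma^kv$, $k\ge0$, which are defined. An equation involving $\sigma^kv$ includes the assertion that it is defined. A \emph{line-point} is a vertex $v\in N$ such that no vertex of $T(v)$ lies on a cycle.

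A set $H\subseteq E^0$ is \emph{hereditary saturated} if, for each vertex $v$ which is not a sink,
\begin{equation}\label{hs}
v\in H\iff r(e)\in H\text{ for all }e\in s^{-1}(v).
\end{equation}
The \emph{quotient graph} $E/H$ is obtained by deleting the vertices in $H$ and the edges ending in $H$.

\subsection{Words and order-ideals}

A \emph{$\Z$-monoid} is a commutative monoid $M$ with an action of $\Z$ by automorphisms. An \emph{atom} is a nonzero element which is not a sum of two nonzero elements. The action permutes the atoms, and we put
\[
\Omega(M)=\{\text{finite orbits of atoms of }M\}.
\]
An \emph{order-ideal} is a $\Z$-invariant submonoid $I$ such that $a+b\in I$ implies $a,b\in I$. For any $\Z$-invariant submonoid $I$, the $\Z$-monoid $M/I$ is obtained by identifying $a$ and $b$ when $a+i=b+j$ for some $i,j\in I$. This is the least congruence which identifies every element of $I$ with $0$.

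A \emph{word} is an element of the free commutative monoid on the \emph{letters} $v_i$, where $v\in E^0$ and $i\in\Z$. Its \emph{length} is its number of letters, counted with multiplicity. Words represent elements of $\Mn$ via $v_i\mapsto v(i)$. A \emph{forward move} replaces one letter $v_i$, where $v$ is not a sink, by $\sum_{e\in s^{-1}(v)}r(e)_{i+1}$. A \emph{backward move} is the reverse replacement. By the definition of a presentation, two words represent the same element exactly when a finite sequence of moves joins them.

No relation has an empty side, so \emph{only the empty word represents $0$}. It follows that
\begin{equation}\label{oneletter}
a\in\Mn\text{ is an atom}\iff\text{every word representing $a$ has length one}.
\end{equation}

The next lemma is known (see \cite[Theorem~5.11]{AHLS} and \cite[Lemma~2.2]{HL}). We prove it from the presentation. Write $\langle H\rangle$ for the submonoid generated by the $v(i)$ with $v\in H$ and $i\in\Z$.

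\begin{lem}\label{quot}
The map $H\mapsto\langle H\rangle$ is an isomorphism from the poset of hereditary saturated subsets of $E^0$ onto the poset of order-ideals of $\Mn$. Moreover $\Mn/\langle H\rangle\cong M^{\gr}_{E/H}$ as $\Z$-monoids, with $v(i)\mapsto v(i)$ for $v\notin H$.
\end{lem}

\begin{proof}
Let $H$ be hereditary saturated. A presentation of $\Mn/\langle H\rangle$ is obtained by erasing the generators $v(i)$, $v\in H$, from \eqref{pres}. By \eqref{hs}, a relation at $v\in H$ becomes $0=0$, while a relation at $v\notin H$ keeps a nonempty right side and becomes the corresponding relation of $E/H$. This proves the second assertion.

Only the empty word represents $0$ in $M^{\gr}_{E/H}$. Hence a sum of generators of $\Mn$ lies in $\langle H\rangle$ if and only if all its vertices lie in $H$. So $\langle H\rangle$ is an order-ideal, and $H=\{v\mid v(0)\in\langle H\rangle\}$.

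Conversely, let $I$ be an order-ideal and put $H=\{v\mid v(0)\in I\}$. A sum of generators lies in $I$ if and only if all its vertices lie in $H$. Thus $I=\langle H\rangle$, and the relations \eqref{pres} give \eqref{hs}. Both assignments preserve inclusion.
\end{proof}

\section{Orbits of atoms in the monoid $\Mn$}

\subsection{Atoms}

The proof of the theorem rests on the following lemma.

\begin{lem}\label{atoms}
The atoms of $\Mn$ are the elements $v(i)$ with $v\in N$ and $i\in\Z$. For $v,w\in N$, we have $v(i)=w(j)$ if and only if
\begin{equation}\label{meet}
\sigma^kv=\sigma^lw\quad\text{and}\quad i+k=j+l\qquad\text{for some }k,l\ge0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{oneletter}, every atom has the form $v(i)$. If $v\notin N$, forward moves along a path from $v$ to a vertex emitting at least two edges, followed by a move at that vertex, turn $v_i$ into a word of length at least two. So $v(i)$ is not an atom.

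Now fix $v\in N$ and $i\in\Z$. Let $X$ be the set of one-letter words $w_j$, with $w\in N$, which satisfy \eqref{meet}. Then $v_i\in X$, and each $w_j\in X$ represents $v(i)$, since
\[
w(j)=(\sigma^lw)(j+l)=(\sigma^kv)(i+k)=v(i).
\]
We check that $X$ is closed under moves. Let $w_j\in X$ satisfy \eqref{meet} with the pair $(k,l)$.
\begin{itemize}
\item A forward move gives $(\sigma w)_{j+1}$. This satisfies \eqref{meet} with $(k,l-1)$ if $l>0$, and with $(k+1,0)$ if $l=0$.
\item A backward move must use a relation whose whole right side is $w_j$. It therefore gives $u_{j-1}$, where $u$ emits exactly one edge and this edge ends at $w$. Then $u\in N$, and $u_{j-1}$ satisfies \eqref{meet} with $(k,l+1)$.
\end{itemize}
So $X$ is the set of all words representing $v(i)$. This proves the criterion for equality, and $v(i)$ is an atom by \eqref{oneletter}.
\end{proof}

The orbits of atoms are therefore the sets $O(v)=\{v(i)\mid i\in\Z\}$ with $v\in N$.

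\begin{prop}\label{orbits}
Let $E$ be a row-finite graph and let $v,w\in N$.
\begin{enumerate}[\upshape(i)]
\item $O(v)=O(w)$ if and only if $T(v)\cap T(w)\neq\emptyset$.
\item $O(v)$ is infinite if and only if $v$ is a line-point.
\item Sending a cycle $c$ to $O(c):=O(u)$, where $u$ is any vertex of $c$, defines a bijection $C(E)\to\Omega(\Mn)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) This is \eqref{meet} with $i$ and $j$ allowed to vary.

(ii) The orbit is finite if and only if $v(n)=v(0)$ for some $n>0$. By \eqref{meet}, this means that $\sigma^kv=\sigma^{k+n}v$ for some $k\ge0$ and $n>0$, that is, $T(v)$ meets a cycle.

(iii) If $u$ lies on $c\in C(E)$, then $u\in N$ and $T(u)$ is the vertex set of $c$. By (i) and (ii), the map is well defined and injective. If $O(v)$ is finite, then $T(v)$ meets a cycle $c$ by (ii). This cycle has no exit because $v\in N$, and $O(v)=O(c)$ by (i).
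\end{proof}

\subsection{Other periodic elements}\label{periodic}

This subsection may be skipped. It recovers \cite[Lemma~3.1 and Proposition~3.2]{HL}, by combining the counting of generators used there with the familiar direct limit description of a dimension group.

\begin{prop}\label{compare}
Let $E$ be a row-finite graph, let $a,b\in\Mn$ with $a\ne0$, and let $n>0$.
\begin{enumerate}[\upshape(i)]
\item If ${}^na=a+b$, then $b=0$ and $E$ has a cycle without exits.
\item If $a={}^na+b$ and $b\ne0$, then $E$ has a cycle with an exit.
\end{enumerate}
Conversely, if $v$ lies on a cycle of length $n$, then $v(0)=v(n)+d$ for an element $d$ which is zero exactly when the cycle has no exit. In particular, $E$ satisfies Condition~(L) if and only if $\Z$ acts freely on $\Mn\setminus\{0\}$.
\end{prop}

\begin{proof}
For $m\in\Z$, define an additive map $R_m$ on words recursively. Put $R_mv_i=v_i$ if $i\ge m$ or $v$ is a sink, and $R_mv_i=\sum_{e\in s^{-1}(v)}R_m\,r(e)_{i+1}$ otherwise. A move using the relation at $v_i$ with $i<m$ does not change the value of $R_m$. So two words representing the same element have the same image under $R_m$ for all large $m$. For a word $x$ and $m'\ge m$, the word $R_{m'}x=R_{m'}R_mx$ arises from $R_mx$ by forward moves. Hence the length $\ell_x(m)$ of $R_mx$ is nondecreasing in $m$. It is positive unless $x$ is empty. Also $R_{m+n}({}^nx)={}^n(R_mx)$.

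Let $x$ and $y$ represent $a$ and $b$. In case (i) we get $\ell_x(m)=\ell_x(m+n)+\ell_y(m+n)$ for large $m$. So $y$ is empty and $\ell_x$ is eventually constant. Thus $a={}^na+b$ in both cases. For large $m$, the word $z=R_mx$ therefore satisfies
\begin{equation}\label{stat}
R_{m+n}z={}^nz+R_{m+n}y.
\end{equation}
Let $S$ be the finite nonempty set of vertices occurring in $z$. Given $u\in S$, choose a letter $u_i$ of $z$ with $i$ maximal. Then $u_{i+n}$ occurs in $R_{m+n}z$ but not in $z$, so a path of positive length runs from $S$ to $u$. Tracing such paths backwards until a vertex of $S$ repeats, we find that every $u\in S$ belongs to $T(w)$ for some $w\in S$ lying on a cycle.

In case (i), take $m$ so large that $\ell_x$ is constant from $m$ onwards. Then $S\subseteq N$, since a bifurcation reachable from $S$ would eventually increase the length. So the cycle through $w$ has no exit. In case (ii), suppose that no cycle has an exit. Then each such $w$ lies in $N$, whence $S\subseteq N$ and forward moves preserve the length of $z$. By \eqref{stat}, $y$ is empty, a contradiction.

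For the converse, apply forward moves to $v_0$ once around the cycle. The result is $v_n$ plus one letter for each exit.
\end{proof}

\section{The ideals of $L_F(E)$ via the atoms of $\Mn$}

Let $F$ be a field. Recall that $L_F(E)$ is spanned by the elements $\alpha\beta^*$, where $\alpha,\beta$ are paths with $r(\alpha)=r(\beta)$. The vertices are nonzero orthogonal idempotents, $\alpha^*\alpha=r(\alpha)$, and $\alpha\beta^*\mapsto\beta\alpha^*$ extends to an involution.

Let $\PP\subseteq F[x]$ consist of $0$ and the nonconstant polynomials with constant term $1$. Given a hereditary saturated set $H$ and a function $p\colon C(E/H)\to\PP$, $c\mapsto p_c$, let $J(H,p)$ be the ideal generated by $H$ and the elements $p_c(c)$. Here the zeroth power of $c$ is its base vertex, and the ideal does not depend on the choice of base vertices.

We quote the following standard results.

\begin{thm}\label{known}
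Let $E$ be a row-finite graph and $L=L_F(E)$.
\begin{enumerate}[\upshape(a)]
\item Every ideal of $L$ equals $J(H,p)$ for a unique pair $(H,p)$, and it is graded if and only if $p=0$. Furthermore, $J(H,p)\subseteq J(H',p')$ if and only if $H\subseteq H'$ and $p'_c$ divides $p_c$ for all $c\in C(E/H)\cap C(E/H')$.
\item The graph $E$ satisfies Condition (K) if and only if every ideal of $L$ is graded.
\item If $v$ is a line-point, then $Lv$ is a minimal left ideal. Every minimal left ideal is isomorphic to one of this form.
\end{enumerate}
\end{thm}

Part (a) is the row-finite case of the Structure Theorem for Ideals \cite[Theorems~2.5.9 and~2.8.10, Proposition~2.8.11]{AAS}; see also \cite{R}. There one chooses a subset of $C(E/H)$ and nonconstant polynomials on it, and we have put $p_c=0$ outside that subset. The inclusion criterion is needed only for our additional statement about lattices. For (b) see \cite[Theorem~6.16]{T} and \cite[\S2.9]{AAS}. For (c) see \cite{AMMS} and \cite[\S2.6]{AAS}, or \cite[Proposition~3.13]{AMT}.

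We now express (a) in terms of the monoid. For a $\Z$-monoid $M$, let $\DD(M)$ be the set of pairs $(I,p)$, where $I$ is an order-ideal and $p\colon\Omega(M/I)\to\PP$ is a function. Write $(I,p)\preceq(I',p')$ if $I\subseteq I'$ and $p'(O')$ divides $p(O)$ whenever the natural map $M/I\to M/I'$ carries $O\in\Omega(M/I)$ onto $O'\in\Omega(M/I')$.

\begin{prop}\label{dict}
Let $E$ be a row-finite graph and $L=L_F(E)$.
\begin{enumerate}[\upshape(i)]
\item The poset of ideals of $L$ is isomorphic to $(\DD(\Mn),\preceq)$, with the graded ideals corresponding to the pairs $(I,0)$.
\item The isomorphism classes of minimal left ideals of $L$ are in bijection with the infinite orbits of atoms of $\Mn$. The same holds for minimal right ideals.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Lemma~\ref{quot} identifies the sets $H$ with the order-ideals $I=\langle H\rangle$. Together with Proposition~\ref{orbits}(iii) for the graph $E/H$, it identifies $C(E/H)$ with $\Omega(\Mn/I)$. So the pairs in Theorem~\ref{known}(a) are the elements of $\DD(\Mn)$.

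To compare the orders, let $H\subseteq H'$ and $c\in C(E/H)$. If $c$ meets $H'$, the natural map sends $O(c)$ to $\{0\}$. Otherwise $c\in C(E/H')$, and $O(c)$ is carried onto the orbit of the same cycle in $M^{\gr}_{E/H'}$. Thus $\preceq$ is the inclusion criterion of Theorem~\ref{known}(a).

(ii) Let $v,w$ be line-points. The modules $Lv$ and $Lw$ are simple, so they are isomorphic exactly when $\operatorname{Hom}_L(Lv,Lw)\cong vLw$ is nonzero. The space $vLw$ is spanned by the elements $\alpha\beta^*$ with $s(\alpha)=v$, $s(\beta)=w$ and $r(\alpha)=r(\beta)$. Each of these is nonzero, since $\alpha^*(\alpha\beta^*)\beta=r(\alpha)$. This standard computation and Proposition~\ref{orbits}(i) give
\[
Lv\cong Lw\iff T(v)\cap T(w)\ne\emptyset\iff O(v)=O(w).
\]
By Theorem~\ref{known}(c) and Proposition~\ref{orbits}(ii), $[Lv]\mapsto O(v)$ is the required bijection. The involution exchanges minimal left and right ideals and respects isomorphism, which gives the last assertion.
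\end{proof}

We can now prove the theorem of Hazrat and Li.

\begin{thm}\label{main}
Let $E_1$ and $E_2$ be row-finite graphs, let $F$ be a field, and let $\phi\colon M^{\gr}_{E_1}\to M^{\gr}_{E_2}$ be an isomorphism of $\Z$-monoids. Then:
\begin{enumerate}[\upshape(i)]
\item Condition (L) holds for both graphs or for neither;
\item Condition (K) holds for both graphs or for neither;
\item $\phi$ induces a bijection between the graded ideals of $L_F(E_1)$ and of $L_F(E_2)$;
\item $\phi$ induces a bijection between their non-graded ideals;
\item $\phi$ induces a bijection between their isomorphism classes of minimal left ideals, and likewise for minimal right ideals.
\end{enumerate}
The bijections in {\upshape(iii)} and {\upshape(iv)} together form an isomorphism of the lattices of all ideals.
\end{thm}

\begin{proof}
The isomorphism $\phi$ matches the finite orbits of atoms of the two monoids, and also the infinite ones. So (i) follows from Proposition~\ref{orbits}(iii), and (v) from Proposition~\ref{dict}(ii).

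The pair $(\DD(M),\preceq)$ is defined from the $\Z$-monoid $M$ and the field alone. Hence $\phi$ induces an isomorphism $\DD(M^{\gr}_{E_1})\to\DD(M^{\gr}_{E_2})$, which sends $(I,0)$ to $(\phi(I),0)$. By Proposition~\ref{dict}(i), this is an isomorphism of the lattices of ideals, under which an ideal is graded if and only if its image is. This proves (iii), (iv) and the final assertion. Part (ii) follows from (iv) and Theorem~\ref{known}(b).
\end{proof}

\begin{example}
Let $E$ consist of a loop at a vertex $u$ and an edge from $u$ to a sink $w$. Then $N=\{w\}$, so the atoms of $\Mn$ form one infinite orbit. Accordingly, $E$ satisfies Condition (L), and $L_F(E)$ has one class of minimal left ideals. The only nonzero proper order-ideal is $I=\langle\{w\}\rangle$, and $\Mn/I\cong\mathbb N$ with the trivial action. This quotient has one finite orbit of atoms. The nonzero proper ideals of $L_F(E)$ are therefore indexed by $\PP$, ordered by reverse divisibility, and only the one indexed by $0$ is graded.
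\end{example}

\end{document}
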